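# Sharp regularity for Wigner integrals over convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb R^{2n}$, $n\ge4$, be a convex body with $C^s$ boundary and positive curvature. We determine how large the integral of a normalized Wigner distribution over the dilate $RK$ can be. It stays bounded if $s>\frac{2n+1}4$. If $2\le s<\frac{2n+1}4$, it is $O(R^{n+\frac12-2s+\epsilon})$, and this exponent is optimal. Thus $\frac{2n+1}4$ is the regularity threshold for the weak form of Flandrin's conjecture along dilates. The main tool is a sharp $L^1$ trace inequality for Wigner distributions on curved hypersurfaces.

## 1. Introduction

### 1.1. Background

The Wigner distribution of $u,v\in L^2(\mathbb R^n)$ and the Weyl quantization of a symbol $a$ are given by
$$
W(u,v)(x,\xi)=\frac1{(2\pi)^n}\int e^{-ih\cdot\xi}\,u\big(x+\tfrac h2\big)\overline{v\big(x-\tfrac h2\big)}\,dh,
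\qquad
\langle \operatorname{Op}(a)u,v\rangle=\int a\,W(u,v).
$$
Since $W(u,u)$ changes sign, its integral over a set may exceed $\|u\|_{L^2}^2$. Flandrin [5] conjectured that this does not happen for convex sets. The conjecture holds for discs and balls [5, 8], but Delourme, Duyckaerts and Lerner [3] showed that it fails for large squares.

The weak form of the conjecture asks only for a bound
$$
\|\operatorname{Op}(\mathbf 1_E)\|_{\mathcal L(L^2)}\le C\qquad\text{for convex }E. \tag{WF}
$$
It is formulated in [3] and [7, Conjecture 8.4.2]; see [1] for its analogue in $\mathbb R^{2n}$. In the plane, Lerner [7] proved the bound $\sqrt{N/2}$ for polygons with $N$ sides. Bennett, Gutiérrez, Nakamura and Oliveira [1] proved (WF) up to a factor $|E|^\epsilon$. Trapasso has recently removed this factor.

**Theorem A** ([12, Theorem 1.1]). *There is $C_0$ such that $\|\operatorname{Op}(\mathbf 1_E)\|_{\mathcal L(L^2(\mathbb R))}\le C_0$ for every convex set $E\subset\mathbb R^2$.*

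In the same paper, a heuristic based on the interference of coherent states suggests that (WF) fails for $n\ge4$. This leaves two questions: which convex bodies satisfy (WF) in high dimension, and how badly can it fail? We answer both for the dilates of positively curved bodies.

A formal computation predicts the answer. A $C^s$ bound on $\partial K$ allows ripples of wavelength $R^{-1}$ and height $R^{1-2s}$ on $R\,\partial K$. Such ripples can follow the sign of a Wigner distribution whose phase space support has size $R$. They should therefore contribute
$$
R^{1-2s}\int_{R\,\partial K}|W(u,v)|\,dS .
$$
The Cauchy–Schwarz inequality and a trace estimate bound the integral by $R^n$. We show that curvature lowers this to $R^{n-\frac12}$, up to $R^\epsilon$, and that all other scales contribute less.

### 1.2. Main results

For $s\ge2$ we consider convex bodies $K\subset\mathbb R^{2n}$ satisfying

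> $(\mathrm H_s)$ Near each of its points, $\partial K$ is the graph over its tangent plane of a function $f\in C^s$ with $D^2f\ge cI$, $c>0$.

For integer $s$, the upper bounds below need only $f\in C^{s-1,1}$. We set
$$
A_R=\operatorname{Op}(\mathbf 1_{RK}),\qquad \sigma=n+\tfrac12-2s .
$$

**Theorem 1.1.** *Let $n\ge4$ and let $K$ satisfy $(\mathrm H_s)$.*

*(i) If $s>\frac{2n+1}4$, then $\sup_{R>0}\|A_R\|_{\mathcal L(L^2)}<\infty$.*

*(ii) If $2\le s\le\frac{2n+1}4$, then $\|A_R\|_{\mathcal L(L^2)}\le C_\epsilon R^{\sigma+\epsilon}$ for all $R\ge1$ and $\epsilon>0$.*

Both the threshold and the exponent are sharp, at each end of the spectrum.

**Theorem 1.2.** *Let $n\ge4$ and $2\le s<\frac{2n+1}4$. There are a body $K$ satisfying $(\mathrm H_s)$, arbitrarily close to the unit ball in $C^s$, and a sequence $R_j\to\infty$, such that*
$$
\sup\operatorname{spec}A_{R_j}\ge\frac{R_j^{\sigma}}{\log R_j},\qquad
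\inf\operatorname{spec}A_{R_j}\le-\frac{R_j^{\sigma}}{\log R_j}.
$$

For example, the growth exponent for $C^2$ bodies is exactly $n-\frac72$. In $\mathbb R^8$ the threshold is $s=\frac94$.

The upper bounds rest on the following inequality. Up to $R^\epsilon$, its right-hand side is the square root of the area of the hypersurface.

**Theorem 1.3.** *Let $n\ge2$ and let $K$ satisfy $(\mathrm H_2)$. For all $R\ge1$, $\epsilon>0$ and $u,v\in L^2(\mathbb R^n)$,*
$$
\int_{R\,\partial K}|W(u,v)|\,dS\le C_\epsilon R^{n-\frac12+\epsilon}\|u\|_{L^2}\|v\|_{L^2}.
$$
*The exponent $n-\frac12$ cannot be lowered.*

**Remark 1.4.** Two cases are not settled here. At $s=\frac{2n+1}4$ we obtain only the bound $C_\epsilon R^\epsilon$. For $n=2,3$ our proof gives uniform boundedness under $(\mathrm H_s)$ with $s>2$, but it says nothing about arbitrary convex sets.

### 1.3. Plan of this paper

Section 2 proves a localized form of Theorem 1.3. We estimate the mass of $|W(u,v)|^2$ in thin shells by Fourier decay and energy integrals, as in Falconer's work on distance sets [4, 9]. When this estimate is poor, $W(u,v)$ lives on a small part of the hypersurface, and the two effects balance.

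In Section 3 we split $\mathbf 1_{RK}$ into the indicator of a smoothed body and a sum of layers, and prove Theorem 1.1. We use coherent state matrices in the spirit of [10], and the geometry of chords and midpoints that goes back to Berry [2].

Section 4 contains the lower bounds, which come from interference of coherent states, the mechanism suggested in [12]. Standard lemmas are collected in Appendix A.

### 1.4. Notations and conventions

- We write $Y=(x,\xi)\in\mathbb R^{2n}$ as $Y=(z,y)$, where $z=x_1$, $y=(t,w)\in\mathbb R^{2n-1}$ and $t=\xi_1$. The dual variable is $\Xi=(\tau,\eta)$. We set $J(x,\xi)=(\xi,-x)$.

- A function $\phi\in C^{1,1}(B(0,3R))$, with $B(0,3R)\subset\mathbb R^{2n-1}$, satisfies (G) if, for a fixed $M$,
$$
|\nabla\phi|\le M,\qquad (MR)^{-1}I\le D^2\phi\le MR^{-1}I. \tag{G}
$$
We then put $\gamma(y)=(\phi(y),y)$ and $\nu(y)=(1,-\nabla\phi(y))$. The *layer* $b\mu_\phi$ is the measure $F\mapsto\int b(y)F(\gamma(y))\,dy$.

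- The coherent states $g_X$, the synthesis operator $\mathcal S$ and the transform $V_G$ are defined in Appendix A. We abbreviate $\|\cdot\|_{\mathcal L(L^2)}$ to $\|\cdot\|$.

- $R$ is large, since bounded $R$ is covered by $\|\operatorname{Op}(\mathbf 1_E)\|\le|E|^{1/2}$. A quantity is *negligible* if it is $O(R^{-N})$ for every $N$. Implicit constants may depend on $n,M,\epsilon,N$ and on the constants in the hypotheses. In $R^{C\epsilon}$, the constant $C$ depends only on $n$.

## 2. $L^1$ trace of Wigner distributions

This section proves the following local estimate.

**Proposition 2.1.** *Let $\phi$ satisfy (G) and let $R^\epsilon\le r\le R$. Let $c,c'\in L^2(\mathbb R^{2n})$ have norm at most $1$, each being supported in a cube of side $r$. Then*
$$
\int_{|y|\le R}|W(\mathcal Sc,\mathcal Sc')(\gamma(y))|\,dy\lesssim R^{\frac12+C\epsilon}\,r^{n-1}.
$$

### 2.1. Preliminary reductions

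Write $u=\mathcal Sc$, $v=\mathcal Sc'$, $W=W(u,v)$ and $F=|W|^2$. Formula (A.3) gives two facts.

(a) $W$ is negligible at distance at least $R^\epsilon$ from the set of midpoints $\frac12(\operatorname{supp}c+\operatorname{supp}c')$.

(b) $\widehat W$ has negligible $L^1$ norm outside a ball of radius $O(r)$.

By (a), we may restrict the integral to $B(0,R)\cap B(y_0,Cr)$ for some $|y_0|\le R$. Fix a cut-off $0\le\chi\le1$ equal to $1$ on this set. We take it supported in $B(0,\frac32R)\cap B(y_0,2Cr)$, with $|\partial^\alpha\chi|\lesssim r^{-|\alpha|}$. Define the mass of shells of thickness $h$ by
$$
\mathcal M(h)=\sup_{z_0\in\mathbb R}\int_{|z-\phi(y)-z_0|\le h}\chi(y)F(z,y)\,dz\,dy .
$$
By (b), a modulation of $W$ is reproduced, up to a negligible error, by convolution in $z$ with a Schwartz kernel of width $1/r$. The Cauchy–Schwarz inequality then gives
$$
\int\chi(y)F(\gamma(y))\,dy\lesssim r\,\mathcal M(1/r)+R^{-N}. \tag{2.1}
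$$

Put $D=R^\epsilon$ and $L_j=rD^{-j}$. Let $j_0\le 1+1/\epsilon$ be the first index with $L_{j_0}\le R/r$. For $j<j_0$, let $P_j$ be a box centered at $0$, with side $L_j$ in the direction $J\nu(y_0)$ and with all other sides equal to
$$
w_j=L_jr/R\ge1 .
$$
Tile $\mathbb R^{2n}$ by translates of $P_j$.

Label each point by the dyadic sizes of the masses $\int|c|^2$ of the $j_0$ tiles containing it. Only $O(R^{2n})$ tiles meet the support of $c$, and $|W|\lesssim\|u\|_{L^2}\|v\|_{L^2}$. Hence the points for which one of these masses is below $R^{-10n}$ contribute $O(1)$. The other points carry $O((\log R)^{j_0})$ different labels. We treat $c'$ in the same way.

Splitting $c$ and $c'$ according to the labels costs a factor $O(R^\epsilon)$. We may therefore assume that there are numbers $p_j,p_j'>0$ such that
$$
\operatorname{supp}c\text{ lies in at most }1/p_j\text{ tiles of generation }j,\text{ each of mass at most }2p_j, \tag{2.2}
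$$
and likewise for $c'$ with $p_j'$. Set
$$
\theta_j=(R/L_j)^{n-\frac12}(p_jp_j')^{\frac12}.
$$

### 2.2. Mass of thin shells

**Lemma 2.2.** *For $j<j_0$,*
$$
L_j\,\mathcal M(1/L_j)\lesssim L_{j+1}\,\mathcal M(1/L_{j+1})+R^{C\epsilon}\theta_j+R^{-N}.
$$

*Proof.* We drop the index $j$ and put $\ell=(R/L)^{1/2}\in[1,r^{1/2}]$. Let $\tilde\phi$ be the convolution of $\phi$ with an even nonnegative mollifier at scale $\ell$. On $B(0,2R)$ it obeys the bounds in (G), and
$$
|\tilde\phi-\phi|\lesssim L^{-1},\qquad|\nabla\tilde\phi-\nabla\phi|\lesssim\ell/R,\qquad|\partial^\alpha\tilde\phi|\lesssim R^{-1}\ell^{2-|\alpha|}\quad(|\alpha|\ge2).
$$
Choose a Schwartz function $\psi\ge0$ with $\psi\ge1$ on a sufficiently large interval and $\operatorname{supp}\hat\psi\subset[-1,1]$. Then
$$
\mathcal M(1/L)\le\sup_{z_0}\int\chi(y)\,\psi\big(L(z-\tilde\phi(y)-z_0)\big)F .
$$
Write $\psi=\psi^\flat+\psi^\sharp$, where $\widehat{\psi^\flat}(\tau)=\rho(D\tau)\hat\psi(\tau)$ and $\rho\in C_c^\infty$ equals $1$ on $[-1,1]$. We have $|\psi^\flat(x)|\lesssim D^{-1}\langle x/D\rangle^{-2}$. Since $F\ge0$, the contribution of $\psi^\flat$ is $O(D^{-1}\mathcal M(D/L))$.

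It remains to estimate $\int mF$ for $m=\chi(y)\psi^\sharp(L(z-\tilde\phi(y)-z_0))$. The transform $\hat m(\tau,\eta)$ vanishes unless $L/D\le|\tau|\le L$, and
$$
|\hat m(\tau,\eta)|\lesssim L^{-1}\Big|\int\chi e^{-i\Phi}\,dy\Big|,\qquad\Phi=\tau\tilde\phi(y)+\eta\cdot y .
$$
For $|\alpha|\ge2$ we have $|\partial^\alpha\Phi|\lesssim\ell^{-|\alpha|}$. A partition of unity at scale $\ell$ and Lemma A.4 give
$$
|\hat m(\tau,\eta)|\lesssim L^{-1}\int_{B(0,2R)\cap B(y_0,C'r)}\langle\ell\,\nabla\Phi(y)\rangle^{-N}dy. \tag{2.3}
$$
The map $y\mapsto\ell\nabla\Phi(y)$ is injective, with Jacobian $\gtrsim(D\ell)^{1-2n}$ in absolute value. Hence
$$
|\hat m|\lesssim L^{-1}(D\ell)^{2n-1}.
$$
On the domain in (2.3) we also have $\nabla\Phi=\eta+\tau\nabla\phi(y_0)+O(w)$, and $\ell w=r/\ell\ge1$. Thus $\hat m$ is uniformly negligible where $|\eta+\tau\nabla\phi(y_0)|\ge Dw$. In other words, $\hat m(2JZ)$ is negligible unless $Z\in CDP$.

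By Plancherel's theorem, Lemma A.3 and (A.2),
$$
\Big|\int mF\Big|\lesssim L^{-1}(D\ell)^{2n-1}\,\mathcal E(u)^{\frac12}\mathcal E(v)^{\frac12}+R^{-N},
\qquad
\mathcal E(u)=\int_{CDP}|\langle U_Zu,u\rangle|^2\,dZ .
$$
To bound $\mathcal E(u)$, write
$$
\langle U_Zu,u\rangle=(2\pi)^{-n}\iint c(X)\overline{c(X')}\,\langle U_Zg_X,g_{X'}\rangle\,dX\,dX' .
$$
Here $|\langle U_Zg_X,g_{X'}\rangle|=e^{-|X+Z-X'|^2/4}$, and all sides of $P$ are at least $1$. For $Z\in CDP$ we may therefore restrict to $X'-X\in2CDP$ with a negligible error.

By (A.2) and $\|\mathcal S\|=1$, the double integral defines a bounded map from functions of $(X,X')$ in $L^2$ to functions of $Z$ in $L^2$. With (2.2), this gives
$$
\mathcal E(u)\lesssim\iint_{X'-X\in2CDP}|c(X)|^2|c(X')|^2\,dX\,dX'+R^{-N}\lesssim D^{2n}p+R^{-N}.
$$
The same holds for $v$ with $p'$. Since $\ell^{2n-1}=(R/L)^{n-\frac12}$, the lemma follows. ∎

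### 2.3. End of the proof

*Proof of Proposition 2.1.* Let $\theta=\max_{j<j_0}\theta_j$, with $\theta=0$ if $j_0=0$. At the last scale,
$$
L_{j_0}\mathcal M(1/L_{j_0})\le L_{j_0}\|W\|_{L^2}^2\lesssim R/r .
$$
Applying Lemma 2.2 $j_0$ times and using (2.1), we get
$$
\int\chi F(\gamma(y))\,dy\lesssim R/r+R^{C\epsilon}\theta. \tag{2.4}
$$

Next we bound the set on which $W$ matters. By (a) and (2.2), for each $j<j_0$ the function $W$ is negligible outside $(p_jp_j')^{-1}$ translates of $CDP_j$. Each translate projects to a set of measure $O(R^{C\epsilon}L_jw_j^{2n-2})$ in the variable $y$. Moreover
$$
\frac{L_jw_j^{2n-2}}{p_jp_j'}=\frac{R\,r^{2n-2}}{\theta_j^2}.
$$
Choose $j$ with $\theta_j=\theta$. Then $\chi(y)W(\gamma(y))$ is negligible outside a set $G$ with
$$
|G|\lesssim R^{C\epsilon}\min\big(r^{2n-1},\,R\,r^{2n-2}\theta^{-2}\big).
$$
Taking the geometric mean of the two bounds gives $\theta|G|\lesssim R^{C\epsilon}R^{\frac12}r^{2n-\frac32}\le R^{1+C\epsilon}r^{2n-2}$. The Cauchy–Schwarz inequality and (2.4) now yield
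$$
\Big(\int_G\chi\,|W(\gamma(y))|\,dy\Big)^2\lesssim|G|\big(R/r+R^{C\epsilon}\theta\big)\lesssim R^{1+C\epsilon}r^{2n-2}.\qquad∎
$$

**Corollary 2.3.** *If $\phi$ satisfies (G), then for all $u,v\in L^2$,*
$$
\int_{|y|\le R}|W(u,v)(\gamma(y))|\,dy\lesssim R^{n-\frac12+C\epsilon}\|u\|_{L^2}\|v\|_{L^2}.
$$

*Proof.* Split $\mathcal S^*u$ and $\mathcal S^*v$ along cubes of side $R$. Consider the pairs of cubes having a midpoint within $R$ of $\gamma(B(0,R))$. Each cube belongs to $O(1)$ such pairs, and Proposition 2.1 with $r=R$ applies to them. The other pairs contribute a negligible amount, by (A.3) and Schur's test. ∎

The hypersurface $R\,\partial K$ is covered by $O(1)$ such graphs, up to translations and unitary maps of $\mathbb R^{2n}=\mathbb C^n$. This proves the inequality in Theorem 1.3. Its sharpness is shown in Section 4.1.

## 3. $L^2$-boundedness of the cut-off operators

Fix $\beta\in C_c^\infty(B(0,1))$ with $\beta=1$ on $B(0,\frac12)$. For $1\le\lambda\le R$ we use the conditions
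$$
|\partial^\alpha\phi|\lesssim R^{-1}\lambda^{|\alpha|-2}\ \ (|\alpha|\ge2),\qquad
\operatorname{supp}b\subset B(0,R),\qquad|\partial^\alpha b|\lesssim\lambda^{|\alpha|}. \tag{$\mathrm S_\lambda$}
$$
Theorem 1.1 will follow from two propositions.

**Proposition 3.1.** *If $\phi$ satisfies (G) and $(\mathrm S_1)$, then $\|\operatorname{Op}(\beta(y/R)\mathbf 1_{z>\phi(y)})\|\lesssim1$.*

**Proposition 3.2.** *If $\phi,b$ satisfy (G) and $(\mathrm S_\lambda)$, then $\|\operatorname{Op}(b\mu_\phi)\|\lesssim R^{1+C\epsilon}\lambda^{n-\frac32}$.*

### 3.1. Proof of Theorem 1.1

The unitary group acts transitively on the unit sphere and consists of symplectic maps. We dilate $K$ by a fixed factor, use a partition of unity, and apply Lemma A.1. This reduces the theorem to the symbol
$$
a=\beta(y/R)\mathbf 1_{z>\phi(y)},\qquad\phi(y)=Rf(y/R),
$$
where $f$ is as in $(\mathrm H_s)$ on $B(0,4)$.

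Let $\phi_k$ be the mollification of $\phi$ at scale $2^{-k}$, for $0\le k\le k_*$, where $2^{k_*}\le R<2^{k_*+1}$. If $s=2$, we take an even nonnegative mollifier. If $s>2$, we take one whose moments of orders $1,\dots,\lceil s\rceil-1$ vanish; then $D^2\phi_k-D^2\phi=o(R^{-1})$.

In both cases $\phi$ and all the $\phi_k$ satisfy (G) with a common $M$, and $\phi_k$ satisfies $(\mathrm S_{2^k})$. The differences $\delta_k=\phi_{k+1}-\phi_k$ and the remainder obey
$$
|\partial^\alpha\delta_k|\lesssim R^{1-s}2^{-ks}2^{k|\alpha|},\qquad|\phi-\phi_{k_*}|\lesssim R^{1-2s}.
$$
We have the identity
$$
\mathbf 1_{z>\phi_k}-\mathbf 1_{z>\phi_{k+1}}=\int_0^1\delta_k\,\mu_{\phi_k+\vartheta\delta_k}\,d\vartheta,
$$
and a similar one for the pair $\phi_{k_*},\phi$.

Apply Proposition 3.1 to $\phi_0$, Proposition 3.2 with $\lambda=2^k$ to the $k$-th layer, and Corollary 2.3 to the remainder. This gives
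$$
\|\operatorname{Op}(a)\|\lesssim1+\sum_{k<k_*}R^{2-s+C\epsilon}\,2^{k(n-\frac32-s)}+R^{\sigma+C\epsilon}\lesssim1+R^{2-s+C\epsilon}+R^{\sigma+C\epsilon}.
$$
If $s>\max(2,\frac{2n+1}4)$, both powers of $R$ are negative for small $\epsilon$. This proves (i), and also the assertion for $n=2,3$ in Remark 1.4. If $n\ge4$ and $s\le\frac{2n+1}4$, then $s\le n-\frac32$, so $2-s\le\sigma$. This proves (ii). ∎

### 3.2. Localization in phase space

For $X\in\mathbb R^{2n}$ and $|y|\le2R$, put
$$
\Xi(X,y)=(\tau,\eta)=2J(X-\gamma(y)),\qquad\Delta(X,y)=|\Xi(X,y)-\tau\nu(y)|=|\eta+\tau\nabla\phi(y)| .
$$
Thus $\Delta$ is small when the chord from $X$ with midpoint $\gamma(y)$ is nearly parallel to $J\nu(y)$.

**Lemma 3.3.** *Assume (G) and $(\mathrm S_\lambda)$. Let $Y=\frac{X+X'}2$ and $\Xi=J(X-X')$. Uniformly for $G$ in a bounded set of Schwartz functions,*
$$
|V_G(b\mu_\phi)(Y,\Xi)|\lesssim\int_{|y|\le2R}\langle Y-\gamma(y)\rangle^{-N}\Big\langle\frac{\Delta(X,y)}{\lambda+|\tau(X,y)|/R}\Big\rangle^{-N}dy .
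$$
*The same bound holds with $X'$ in place of $X$.*

*Proof.* Write $\Xi=(\tau,\eta)$ and split $b$ by a partition of unity at unit scale. On the piece near $y$, the derivatives of the amplitude are $O(\lambda^{|\alpha|}\langle Y-\gamma(y)\rangle^{-N})$. The gradient of the phase is $\eta+\tau\nabla\phi(y)+O(|\tau|/R)$, and its derivatives of order $|\alpha|\ge2$ are $O(|\tau|R^{-1}\lambda^{|\alpha|-2})$.

Lemma A.4 therefore gives the stated bound with $\Xi$ in place of $\Xi(X,y)$. These two vectors differ by $O(|Y-\gamma(y)|)$, and the first factor absorbs the difference. For $X'$, note that $-\Xi$ is equally close to $\Xi(X',y)$. ∎

Convexity controls the size of the sets
$$
\mathcal Z_r(X)=\{y\in B(0,2R):\ \Delta(X,y)\le r(1+|\tau(X,y)|/R)\}.
$$

**Lemma 3.4.** *Assume (G) and let $r\ge1$.*

*(i) The part of $\mathcal Z_r(X)$ where $L\le|\tau|\le2L$ is covered by $O(1+\min(L/r,R/L))$ balls of radius $r$.*

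*(ii) If $r\lesssim R$, then $\mathcal Z_r(X)$ is covered by $O(\log R+(R/r)^{1/2})$ balls of radius $r$.*

*Proof.* (i) Take two points $y,y'$ of this part, with $\tau,\tau'$ of the same sign. Then
$$
2J(\gamma(y')-\gamma(y))=\tau\nu(y)-\tau'\nu(y')+O(r(1+L/R)). \tag{3.1}
$$
Suppose first that $L\ge C_1R$ with $C_1$ large. Since $|\tau-\tau'|\le2|y-y'|$, the last $2n-1$ components of (3.1) give
$$
L|y-y'|/R\lesssim|y-y'|+rL/R .
$$
Hence $|y-y'|\lesssim r$.

Suppose now that $L\le C_1R$. Take the scalar product of (3.1) with $\gamma(y')-\gamma(y)$. The left side vanishes. By (G), both $\nu(y)\cdot(\gamma(y')-\gamma(y))$ and $-\nu(y')\cdot(\gamma(y')-\gamma(y))$ are $\gtrsim|y-y'|^2/R$. It follows that
$$
|y-y'|\lesssim rR/L .
$$
Consequently $\tau'(\nu(y')-\nu(y))=O(r)$. By (3.1), $\gamma(y')$ lies within $O(r)$ of the line through $\gamma(y)$ with direction $J\nu(y)$, and $|y-y'|\lesssim L+r$. This proves (i).

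(ii) Where $|\tau|\le r$, we have $|X-\gamma(y)|\lesssim r$. For the rest, sum (i) over dyadic $L\ge r$. Only $O(1)$ values $L\ge R$ occur, because $\tau(X,\cdot)$ varies by $O(R)$. ∎

### 3.3. Study of the layers

*Proof of Proposition 3.2.* If $\lambda\ge R^{1-\epsilon}$, Corollary 2.3 suffices. Otherwise put $r=R^\epsilon\lambda\le R$ and split $\mathbb R^{2n}$ into cubes of side $r$.

Call two cubes $Q,Q'$ *related* if there are $X\in Q$, $X'\in Q'$ and $y\in\mathcal Z_r(X)$ with $|\frac{X+X'}2-\gamma(y)|\le r$. On unrelated pairs, Lemma 3.3 bounds the coherent state matrix of $\operatorname{Op}(b\mu_\phi)$ by
$$
R^{-N}\int_{|y|\le2R}\Big\langle\frac{X+X'}2-\gamma(y)\Big\rangle^{-N}dy .
$$
This part is negligible by Schur's test.

If $Q,Q'$ are related through $y$, then $y$ lies in $\mathcal Z_{Cr}$ of the center of $Q$, and also in $\mathcal Z_{Cr}$ of the center of $Q'$. By Lemma 3.4(ii), each cube is related to $O(R^\epsilon(R/r)^{1/2})$ others.

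By Proposition 2.1, each block has norm $O(R^{\frac12+C\epsilon}r^{n-1})$. Schur's test for the blocks gives the bound $O(R^{1+C\epsilon}r^{n-\frac32})$. ∎

### 3.4. Study of the smoothed symbol

*Proof of Proposition 3.1.* Let $a=\beta(y/R)\mathbf 1_{z>\phi(y)}$ and $L_0=R^{1/2}$. Fix $k$ with $\hat k\in C_c^\infty(B(0,2))$ and $\hat k=1$ on $B(0,1)$, and write $k_L=L^{2n}k(L\,\cdot)$. Then
$$
a=k_{L_0}*a+\sum_{L=2^iL_0,\ i\ge0}(k_{2L}-k_L)*a .
$$

*High frequencies.* The function $k_2-k$ is a sum of first derivatives of Schwartz functions whose spectra lie in $\{1\le|\Xi|\le4\}$. Moreover,
$$
\partial_i(b\,\mathbf 1_{z>\phi})=b\nu_i\,\mu_\phi+(\partial_ib)\mathbf 1_{z>\phi}.
$$
We iterate this $2n+2$ times on the terms that still contain the indicator. Then $(k_{2L}-k_L)*a$ becomes a finite sum of terms
$$
L^{-j}\,\tilde k_L*(b\mu_\phi)\quad(j\ge1),\qquad L^{-2n-2}\,\tilde k_L*(b\,\mathbf 1_{z>\phi}).
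$$
Here $b$ satisfies $(\mathrm S_1)$, and $\tilde k$ has spectrum in the same annulus. By Lemma A.2, terms of the second kind have operator norm $O(L^{-1})$. For the first kind we claim that
$$
\|\operatorname{Op}(\tilde k_L*(b\mu_\phi))\|\lesssim1+R/L. \tag{3.2}
$$

By (A.5), the coherent state matrix is $O((L+|\Xi|)^{-N})$ unless $L/2\le|\Xi|\le8L$. In that range it obeys the bound of Lemma 3.3 with $\lambda=1$. We fix $X$, integrate this bound in $X'$ and $y$, and distinguish three regions.

- The region $|Y-\gamma(y)|\ge L/8$ contributes $O(1)$, since $L\ge R^{1/2}$.
- Elsewhere $|\Xi(X,y)|\sim L$. If $|\tau(X,y)|\ll L$, then $\Delta/(1+|\tau|/R)\gtrsim R^{1/2}$, and the contribution is again $O(1)$.
- If $|\tau(X,y)|\sim L$, Lemma 3.4(i) bounds the contribution by $\sum_{r\text{ dyadic}}r^{-N}r^{2n-1}(1+R/L)$.

Integrals in $X$ for fixed $X'$ are treated in the same way, so Schur's test gives (3.2). Since
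$$
\sum_{L\ge L_0}L^{-1}(1+R/L)\lesssim1,
$$
the high frequencies define a uniformly bounded operator.

*Low frequencies.* Take a partition of unity $\chi_j(y)$ at scale $L_0$, with $\chi_j$ supported near a point $y_j$. Put $a_j=k_{L_0}*(\chi_ja)$. There are $O(R^n)$ nonzero terms.

By (A.5), the coherent state matrix of $\operatorname{Op}(a_j)$ has negligible Schur norm outside the set where the $y$-components of both $X$ and $X'$ lie in $B(y_j,CL_0)$. These balls have bounded overlap. It is therefore enough to bound each $\|\operatorname{Op}(a_j)\|$.

Write $\nabla\phi(y_j)=(p_t,p_w)$. For $e\in\mathbb R^{2n-2}$, put $B(t,w)=(t,w+te)$ and
$$
\kappa(z,y)=\big(z+\phi(y_j)+\nabla\phi(y_j)\cdot By,\ \ y_j+By\big).
$$
The map $\kappa$ is symplectic when $e$ is the symplectic dual of $p_w$, with the appropriate sign. In particular $|e|\le M$.

The symbol $a_j\circ\kappa$ is the convolution of $\tilde\chi(y)\mathbf 1_{z>\tilde\phi(y)}$ with a kernel that has $L^1$ norm $O(1)$ and spectrum in $B(0,CL_0)$. Here $\tilde\chi$ is a bump function at scale $L_0$ around $0$. On the ball $|y|\lesssim L_0$, the function $\tilde\phi$ is convex and $\nabla\tilde\phi(0)=0$. Hence
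$$
|\partial^\alpha\tilde\phi|\lesssim L_0/R=L_0^{-1}\qquad(|\alpha|\ge1). \tag{3.3}
$$
Because of the spectral support, we may insert a further convolution in $z$ at scale $L_0^{-1}$. By Lemma A.1, it remains to bound $\operatorname{Op}(q)$ for
$$
q=\tilde\chi(y)\,\Theta\big(L_0(z-\tilde\phi(y))\big),
$$
where $\Theta(-\infty)=0$ and $\widehat{\Theta'}\in C_c^\infty$ equals $1$ on a large interval.

We regard $q$ as a symbol in $w$ with values in operators acting in the variable $x_1$, and apply Lemma A.2. By (3.3), $\partial_w^\alpha q$ is a finite sum of terms of two types.

The first type is $(\partial_w^\alpha\tilde\chi)\,\Theta(L_0(z-\tilde\phi))$. For fixed $w$, it is obtained from the indicator of the planar convex set
$$
\{(z,t):|t|\le CL_0,\ z>\tilde\phi(t,w)\}
$$
by a convolution in $z$ and a multiplication by a bump function of $t$. Theorem A and Lemma A.1 bound the corresponding operator by $O(1)$.

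The second type is $h(y)\,\Theta^{(i)}(L_0(z-\tilde\phi))$, with $i\ge1$ and $h=O(1)$. After a Fourier transform in $x_1$, the corresponding operator has kernel $O(L_0^{-1}\mathbf 1_{|t-t'|\lesssim L_0})$. It is bounded by Schur's test. ∎

## 4. Lower bounds

### 4.1. A pair of test functions

Let $\phi$ satisfy (G), with $|\phi|\lesssim R$. Let $y_1,\dots,y_m$ be the points of $\Lambda\mathbb Z^{2n-1}\cap B(0,R/8)$, where $\Lambda$ is a large constant. Then $m\sim R^{2n-1}$. Put
$$
u=g_0,\qquad v=m^{-\frac12}\sum_{i=1}^mg_{2\gamma(y_i)} .
$$
For large $\Lambda$, Schur's test on the Gram matrix gives $\|v\|_{L^2}^2\le2$.

By (A.3), $W(u,v)$ is a sum of Gaussians centered at the points $\gamma(y_i)$, modulated at frequencies $O(R)$. Near each center one term dominates, again for large $\Lambda$. Hence
$$
|\partial^\alpha W(u,v)|\lesssim m^{-\frac12}R^{|\alpha|},\qquad
|W(u,v)(\gamma(y))|\gtrsim m^{-\frac12}\quad\text{if }|y-y_i|\le1. \tag{4.1}
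$$
In particular, $\int_{|y|\le R}|W(u,v)(\gamma(y))|\,dy\gtrsim m^{1/2}\sim R^{n-\frac12}$. This proves the last assertion of Theorem 1.3.

### 4.2. Proof of Theorem 1.2

Let $f_0(y)=-\sqrt{1-|y|^2}$. Consider functions $f$ such that $f-f_0$ is supported in $\overline{B(0,\frac14)}$ and is small in $C^2$. For such $f$, the set
$$
K_f=\{(z,y):|y|\le1,\ f(y)\le z\le-f_0(y)\}
$$
is a convex body with positive curvature.

**Lemma 4.1.** *There is $c_1>0$ with the following property. Let $f$ be as above, with $f-f_0$ smooth, and let $\varepsilon_0>0$ be small. For all large $R$ there is $h\in C_c^\infty(B(0,\frac14))$ with $\|h\|_{C^s}\le\varepsilon_0$ and $\|h\|_{L^\infty}\le R^{-2s}$ such that the operator $A=\operatorname{Op}(\mathbf 1_{RK_{f+h}})$ satisfies*
$$
\sup\operatorname{spec}A\ge c_1\varepsilon_0R^\sigma-1,\qquad\inf\operatorname{spec}A\le-c_1\varepsilon_0R^\sigma+1 .
$$

*Proof.* Take $u,v$ as in Section 4.1, with $\phi=Rf(\cdot/R)$. Only $|y|\le R/4$ is used. For $R$ large in terms of $f$, the derivatives of $\phi$ of orders $1,\dots,\lceil s\rceil$ are bounded by $1$ on this ball.

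By (4.1), the function $G(y)=m^{1/2}W(u,v)(\gamma(y))$ satisfies $|\partial^\alpha G|\lesssim R^{|\alpha|}$ for $|\alpha|\le\lceil s\rceil$. The constants do not depend on $f$.

Fix $0\le\beta_0\in C_c^\infty(B(0,\frac14))$ equal to $1$ on $B(0,\frac16)$. Replacing $v$ by $iv$ if necessary, we obtain from (4.1)
$$
\int\beta_0(y/R)(\operatorname{Re}G)^2\,dy\gtrsim m .
$$
For a small constant $c_2$, put
$$
\delta=c_2\varepsilon_0R^{1-2s},\qquad H=\delta\,\beta_0(y/R)\operatorname{Re}G,\qquad h(y)=R^{-1}H(Ry).
$$
Then $|\partial^\alpha h|\lesssim\delta R^{2|\alpha|-1}$, which gives the required bounds on $h$.

Let $A^\pm$ be the operators associated with $f\pm h$. By (4.1),
$$
\langle(A^--A^+)u,v\rangle=\int\!\!\int_{\phi-H}^{\phi+H}W(u,v)\,dz\,dy=m^{-\frac12}\Big(2\int HG\,dy+O(\delta^2Rm)\Big).
$$
Since $\delta R\to0$, the real part is $\gtrsim\delta m^{1/2}\sim\varepsilon_0R^\sigma$. Changing the sign of $h$ if necessary, we get $|\langle Au,v\rangle|\gtrsim\varepsilon_0R^\sigma$.

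The diagonal terms are small. We have $0\le\langle Au,u\rangle\le1$, because $W(g_0,g_0)$ is a probability density. The midpoints $\gamma(y_i)+\gamma(y_j)$ lie at distance at least $R/2$ from $RK_{f+h}$, so (A.3) gives $|\langle Av,v\rangle|\le1$.

Testing $A$ on $u+\omega v$, for suitable $|\omega|=1$, now proves both inequalities. ∎

Start from $f_0$ and apply Lemma 4.1 repeatedly, with $\varepsilon_0=2^{-j}\varepsilon_*$ at step $j\ge1$ and $\varepsilon_*$ small. This produces radii $R_j$ and perturbations $h_j$. Since $\sigma>0$, we can choose $R_j$ so large that
$$
c_12^{-j}\varepsilon_*R_j^\sigma-2\ge R_j^\sigma/\log R_j .
$$
We can also require that adding $h_j$ changes the operators at the radii $R_1,\dots,R_{j-1}$ by at most $2^{-j}$ in norm. This is possible because $\|h_j\|_{L^\infty}\le R_j^{-2s}$ and the operator norm is bounded by the $L^2$ norm of the symbol.

The series $\sum h_j$ converges in $C^s$, and its norm is at most $\varepsilon_*$. The body $K=K_{f_0+\sum h_j}$ has all the required properties. ∎

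## Appendix A. Technical lemmas

The basic identities below can be found in [6]. For $X=(p,q)$, let $U_Xu(x)=e^{iq\cdot(x-p/2)}u(x-p)$. Then, with a real number $\omega=\omega(X,X')$,
$$
W(U_Xu,U_{X'}v)(Y)=e^{i\omega}e^{iY\cdot J(X-X')}\,W(u,v)\Big(Y-\frac{X+X'}2\Big). \tag{A.1}
$$
Moyal's identities state that
$$
\langle W(u,v),W(u',v')\rangle=(2\pi)^{-n}\langle u,u'\rangle\overline{\langle v,v'\rangle},
\qquad
\int|\langle U_Zu,v\rangle|^2dZ=(2\pi)^n\|u\|_{L^2}^2\|v\|_{L^2}^2. \tag{A.2}
$$
By polarization, the map $u\otimes\bar v\mapsto\langle U_Zu,v\rangle$ extends to a bounded operator on $L^2(\mathbb R^{2n})$.

Let $g_X=U_X(\pi^{-n/4}e^{-|x|^2/2})$ and $G_0(Y)=\pi^{-n}e^{-|Y|^2}$. Then
$$
W(g_X,g_{X'})(Y)=e^{i\omega}e^{iY\cdot J(X-X')}\,G_0\Big(Y-\frac{X+X'}2\Big). \tag{A.3}
$$
The operator $\mathcal Sc=(2\pi)^{-n/2}\int c(X)g_X\,dX$ satisfies $\mathcal S\mathcal S^*=I$, so $\|\mathcal S\|=1$.

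We call the kernel of $\mathcal S^*\operatorname{Op}(a)\mathcal S$ the *coherent state matrix* of $\operatorname{Op}(a)$. Its modulus is
$$
(2\pi)^{-n}\Big|V_{G_0}a\Big(\frac{X+X'}2,J(X-X')\Big)\Big|,
\qquad
V_Ga(Y,\Xi)=\int a(Z)G(Z-Y)e^{iZ\cdot\Xi}\,dZ. \tag{A.4}
$$
For a Schwartz function $k$ and $k_L=L^{2n}k(L\,\cdot)$, we have
$$
V_{G_0}(k_L*a)(Y,\Xi)=V_Ga(Y,\Xi),\qquad\widehat G(\zeta)=\widehat{G_0}(\zeta)\,\hat k\big(-(\zeta+\Xi)/L\big). \tag{A.5}
$$
For $L\ge1$, the Schwartz seminorms of $G$ are $O(\langle\operatorname{dist}(-\Xi,L\operatorname{supp}\hat k)\rangle^{-N})$.

**Lemma A.1.** *The norm of $\operatorname{Op}(a)$ is invariant under affine symplectic changes of variables. If $k$ is a finite measure, then $\operatorname{Op}(k*a)$ and $\operatorname{Op}(\hat k\,a)$ have norm at most $\|k\|\,\|\operatorname{Op}(a)\|$.*

*Proof.* The first assertion is the symplectic covariance of the Weyl calculus [6]. By (A.1) with $X'=X$ and with $X'=-X$, translations and modulations of $a$ preserve the norm. Integrating against $k$ gives the second assertion. ∎

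**Lemma A.2** (Calderón–Vaillancourt). *Let $q$ be a symbol on $\mathbb R^{2d}$ with values in the bounded operators on a Hilbert space. Then*
$$
\|\operatorname{Op}(q)\|\lesssim\sup_{|\alpha|\le2d+1}\sup_Y\|\partial^\alpha q(Y)\| .
$$

*Proof.* Integration by parts in (A.4) bounds the operator-valued matrix by $\langle X-X'\rangle^{-2d-1}$ times the right-hand side. Schur's test concludes. ∎

The next identity is classical in radar theory; see [11].

**Lemma A.3.** *For $F=|W(u,v)|^2$, we have $|\hat F(2JZ)|=(2\pi)^{-n}|\langle U_Zu,u\rangle|\,|\langle U_Zv,v\rangle|$.*

*Proof.* By (A.1), $e^{2iY\cdot JZ}W(u,v)$ is a unimodular multiple of $W(U_Zu,U_{-Z}v)$. Take the scalar product with $W(u,v)$ and use (A.2). ∎

**Lemma A.4.** *Let $b\in C_c^\infty$ satisfy $|\partial^\alpha b|\lesssim\lambda^{|\alpha|}$. Suppose that on $\operatorname{supp}b$ the real phase $\Phi$ satisfies $|\nabla\Phi|\ge\Delta$ and $|\partial^\alpha\Phi|\lesssim\Delta\lambda^{|\alpha|-1}$ for $|\alpha|\ge2$. Then*
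$$
\Big|\int be^{i\Phi}\Big|\lesssim|\operatorname{supp}b|\,(\lambda/\Delta)^N .
$$

*Proof.* The derivatives of $\nabla\Phi/|\nabla\Phi|^2$ are $O(\lambda^{|\alpha|}/\Delta)$. Integrate by parts $N$ times. ∎
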